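\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\A}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\N}{\mathcal N}
\newcommand{\UU}{\mathbb U}
\newcommand{\VV}{\mathbb V}
\newcommand{\WW}{\mathbb W}
\newcommand{\qq}{\mathbb Q}
\newcommand{\zz}{\mathbb Z}
\newcommand{\cc}{\mathbb C}
\newcommand{\sL}{\mathsf L}
\newcommand{\sS}{\mathsf S}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
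\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Cusp forms on moduli spaces of smooth curves]{Cusp forms in the odd cohomology of moduli spaces of smooth curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The odd cohomology of $\Mb_{g,n}$ in degrees at most $13$ lies in the semi-tautological extension $S^*_\omega$ generated by $\sS_{12}=H^{11}(\Mb_{1,11})$, and for $g\geq 2$ the same is expected in degree $15$. We show that in every genus $g\geq 2$ there are Tate twists of $\sS_{12}$ outside $S^*_\omega$. They are nonzero on the open moduli space $\M_{g,n}$. They occur in degree $23$ for $2\leq g\leq 7$, and with ten markings for $g=7$ and all $g\geq 9$. More generally, let $n$ be even and let $s$ be the dimension of the space of level one cusp forms of weight $2g+n$. We prove that covers of genus one curves of degrees $2,\ldots,s$ embed $s-1$ independent Tate twists of every level one cusp form motive of modular weight at most $n+2$ in $H^{2g+n-1}(\M_{g,n})$. As an application, these moduli spaces do not have the Chow--K\"unneth generation property when $n\geq 10$ and $s\geq 2$.
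\end{abstract}

\maketitle

\section{Introduction}

The tautological ring $RH^*(\Mb_{g,n})$ has no elements of odd degree. Canning, Larson and Payne \cite{CLP24} proposed enlarging it in order to describe odd cohomology. A \emph{semi-tautological extension} (STE) is a system of subrings of the rings $H^*(\Mb_{g,n})$ that contains the tautological classes and is stable under permutations of markings, forgetful pullbacks and gluing pushforwards. The basic example is the STE $S^*_\omega$ generated by $H^{11}(\Mb_{1,11})$.

Let $s_k$ be the dimension of the space of weight $k$ cusp forms for $\SL_2(\zz)$, let $\sS_k$ be the associated Hodge structure or Galois representation of dimension $2s_k$, and let $\sL=H^2(\mathbb P^1)$. Then $H^{11}(\Mb_{1,11})=\sS_{12}$. The extension $S^*_\omega$ contains $H^{11}(\Mb_{g,n})$ and $H^{13}(\Mb_{g,n})$ for all $g$ and $n$ \cite{CLP23,CLPW}. For $g\geq 2$, the semisimplification of $H^{15}(\Mb_{g,n})$ is a sum of copies of $\sL^2\sS_{12}$ \cite{CLP24}. On this basis, Bradford, Iribar L\'opez, Kretschmer and Larson \cite{BIKL} conjectured that this group also lies in $S^*_\omega$. They proved it for $g=2$, and conditionally for $g=3$.

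This raises the question of whether every Tate twist of $\sS_{12}$ in $H^*(\Mb_{g,n})$ lies in $S^*_\omega$. For $g\geq 2$, a positive answer would force all of them to be supported on the boundary. We show that the answer is negative in every such genus.

\begin{theorem}\label{thm:ste}
Let $g\geq 2$ and $n\geq\max\{10,24-2g\}$. If $g=8$, assume that $n\geq 12$. Then $H^*(\Mb_{g,n})$ contains a Tate twist of $\sS_{12}$ that restricts injectively to $\M_{g,n}$. For $2\leq g\leq 7$, it can be taken to be a copy of $\sL^6\sS_{12}$ in $H^{23}(\Mb_{g,n})$.

This subspace has zero intersection with $S^*_\omega(\Mb_{g,n})$. It even has zero intersection with the STE generated by all classes of even degree and all classes in genus different from $g$.
\end{theorem}

The classes are explicit, and the construction applies to all level one cusp forms. Let $\UU$ be the local system on $\M_{1,1}$ with fiber $H^1(E)$. For even $m$, let $P_m$ be the image of $H^1_c(\M_{1,1},\UU^{\otimes m})$ in $H^1(\M_{1,1},\UU^{\otimes m})$. By the Eichler--Shimura isomorphism,
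\begin{equation}\label{eq:Pm}
P_m\cong\bigoplus_{0\leq j\leq m/2}\bigl(\sL^j\sS_{m-2j+2}\bigr)^{\oplus\left(\binom mj-\binom m{j-1}\right)}.
\end{equation}
In Section \ref{sec:corr} we use degree $d$ covers of genus one curves to define, for $n\geq m$, maps
\[
\Phi_d\colon \sL^{g-1}P_m\longrightarrow H^{2g+m-1}(\Mb_{g,n}).
\]
They are induced by algebraic correspondences defined over $\qq$.

\begin{theorem}\label{thm:main}
Let $g\geq 2$, let $m\geq 10$ be even, let $n\geq m$, and set $w=2g+m$. Then the sum of the maps $\Phi_d$, followed by restriction to $\M_{g,n}$, is an injection
\[
\bigoplus_{d=2}^{s_w}\sL^{g-1}P_m\hookrightarrow W_{w-1}H^{w-1}(\M_{g,n}).
\]
\end{theorem}

For example, $H^{2g+9}(\M_{g,10})$ contains at least $s_{2g+10}-1=g/6+O(1)$ copies of $\sL^{g-1}\sS_{12}$.

Recall that a stack $X$ has the \emph{Chow--K\"unneth generation property} (CKgP) if the exterior product $A_*(X)\otimes A_*(Y)\to A_*(X\times Y)$ is surjective for every stack $Y$ of finite type stratified by quotient stacks. This property supplies base cases for the inductions in \cite{CLP24,CLPW,BIKL}.

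\begin{corollary}\label{cor:ckgp}
For $(g,n)$ as in Theorem \ref{thm:ste}, the stack $\M_{g,n}$ does not have the CKgP. In particular, $\M_{5,14}$, $\M_{6,12}$ and $\M_{7,10}$ do not.
\end{corollary}

\begin{remark}
We do not settle the conjecture of \cite{BIKL} in genus at least $3$, and we do not prove that $23$ is the least degree in which classes as in Theorem \ref{thm:ste} occur.
\end{remark}

\subsection{Earlier work}
Theorem \ref{thm:main} is an odd degree counterpart of the constructions of non-tautological Hurwitz cycles by Graber and Pandharipande \cite{GP}, van Zelm \cite{vZ}, Lian \cite{Lian}, and Arena et al.\ \cite{Arena}. The device of gluing pairs of points in a fiber of a cover, to trade markings for genus, goes back to this line of work. The weight $2g+m$ is suggested by the modularity of Noether--Lefschetz cycles on $\A_g$ \cite{GLS,GGI}, although we do not use modularity.

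The new content is in genus $g\geq 3$. In genus $2$, the existence of such classes can be deduced from Petersen's computation of the cohomology of local systems on $\A_2$ \cite{Pet}, by a dimension count like that of Petersen and Tommasi \cite{PT}. There the classes are Yoshida lifts, and Sweeting \cite{Swe} used theta correspondences to show that generic Yoshida lifts are detected by special cycles. We need an explicit level one statement of this kind (Proposition \ref{prop:indep}). We prove it directly, by an intersection computation in the style of Hirzebruch and Zagier \cite{HZ}.

\subsection{Outline}
Section \ref{sec:corr} defines the maps $\Phi_d$. In Section \ref{sec:reduction} we pull them back to the stratum of irreducible curves of geometric genus $2$. There we construct a projection that kills everything pushed forward from the boundary of $\Mb_{g,n}$, so no knowledge of the cohomology of the boundary is needed. This reduces Theorem \ref{thm:main} to a statement about $\M_2$, which is proved in Section \ref{sec:genus2}. Section \ref{sec:counts} deduces Theorem \ref{thm:ste} and Corollary \ref{cor:ckgp}.

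\section{Correspondences from covers of genus one curves}\label{sec:corr}

\subsection{Notation and conventions}
Cohomology has rational coefficients unless stated otherwise, and we omit Tate twists inside proofs. For a smooth Deligne--Mumford stack $X$, we call a class in $W_kH^k(X)$ \emph{pure}. If $Z\subset X$ is a divisor with smooth normalization $\widetilde Z$, then by \cite{Del74} there is an exact sequence
\begin{equation}\label{eq:pure}
W_{k-2}H^{k-2}(\widetilde Z)\longrightarrow W_kH^k(X)\longrightarrow W_kH^k(X\smallsetminus Z)\longrightarrow 0.
\end{equation}

Write $\A_1=\M_{1,1}$, and let $\E^m\to\A_1$ be the $m$th fiber power of the universal elliptic curve. We identify $H^1_c(\A_1,\UU^{\otimes m})$ with the subspace of $H^{m+1}_c(\E^m)$ on which inversion in each factor acts by $-1$. Its weights are at most $m+1$, and $P_m$ is its quotient of weight $m+1$.

If $\Lambda=H^1(E,\zz)$ has symplectic basis $u_1,u_2$, we put $\epsilon_\Lambda=u_1\otimes u_2-u_2\otimes u_1$. These tensors define a section $\epsilon$ of $\UU^{\otimes 2}$. Symmetric powers are regarded as spaces of symmetric tensors.

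\subsection{The correspondences}
Fix $g\geq 2$ and $n\geq m$. Let $\M'\subset\Mb_{g,n}$ be the open substack of irreducible curves of geometric genus at least $2$. Let $\cH_d$ be the stack parametrizing a curve $(C,p_1,\ldots,p_n)$ in $\M'$, a smooth unpointed curve $D$ of genus one, and a finite map $f\colon C\to D$ of degree $d$. There is a forgetful map $\pi\colon\cH_d\to\M'$. There is also a map $e\colon\cH_d\to\E^m$, given by the elliptic curve $E=\Pic^0(D)$ and the points
\begin{equation}\label{eq:e}
e_i=\Nm_f\bigl(\mathcal O_C((2g-2)p_i)\otimes\omega_C^{-1}\bigr)\in E,\qquad 1\leq i\leq m.
\end{equation}

\begin{lemma}\label{lem:smooth}
The stack $\cH_d$ is a smooth Deligne--Mumford stack of dimension $2g-2+n$, and $(\pi,e)\colon\cH_d\to\M'\times\E^m$ is proper.
\end{lemma}

\begin{proof}
Let $\widetilde\cH_d$ parametrize the same data together with an origin on $D$. Then $\cH_d$ is the quotient of $\widetilde\cH_d$ by the translation action of $\E$. Its automorphism groups are finite, because they embed in those of the pointed curves $C$.

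An elliptic curve contains no rational curves, so the source of a genus $g$ stable map to an elliptic curve is a stable pointed curve. Hence $\widetilde\cH_d$ is the preimage of $\M'$ in the stack of degree $d$ stable maps to the fibers of $\E\to\A_1$. It is therefore proper over $\M'\times\A_1$, and so is its quotient by the proper group $\E$. It follows that $(\pi,e)$ is proper.

The map $f^*\Omega_D\to\Omega_C(\sum p_i)$ is injective, with cokernel $\mathcal Q$ of finite length. The obstruction space of the stable map is $\operatorname{Ext}^2(\mathcal Q,\mathcal O_C)$, which vanishes by Serre duality. Thus $\widetilde\cH_d$ is smooth over $\A_1$ of the expected relative dimension $2g-2+n$. The remaining assertions follow.
\end{proof}

Let $Z_d$ be the closure in $\Mb_{g,n}\times\E^m$ of the cycle $(\pi,e)_*[\cH_d]$. For $\gamma\in H^1_c(\A_1,\UU^{\otimes m})$, the class $\mathrm{pr}_2^*\gamma$ has compact support, and we define
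\[
\Phi_d(\gamma)=\mathrm{pr}_{1*}\bigl([Z_d]\cup\mathrm{pr}_2^*\gamma\bigr)\in H^{2g+m-1}(\Mb_{g,n}).
\]
After a twist by $\sL^{g-1}$, this is a morphism of mixed Hodge structures and of Galois representations. Its target is pure, so it factors through $\sL^{g-1}P_m$.

\section{Reduction of Theorem \ref{thm:main} to genus \texorpdfstring{$2$}{2}}\label{sec:reduction}

\subsection{Classes on \texorpdfstring{$\A_2$}{A2}}
Let $\A_2$ be the moduli stack of principally polarized abelian surfaces, which contains $\M_2$ as an open substack. Let $\VV$ be the local system with fiber $H^1(A)$. Let $\VV^{[N]}\subset\VV^{\otimes N}$ consist of the \emph{traceless} tensors, those killed by every contraction with the symplectic form. Then $\VV^{\otimes N}$ is the orthogonal direct sum of $\VV^{[N]}$ and the span of the tensors that contain the symplectic form in two of their slots \cite[\S17.3]{FH}. We call the projection to $\VV^{[N]}$ the \emph{traceless part}.

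Let $\N_d$ be the stack of pairs $(A,\Lambda)$, where $\Lambda\subset H^1(A,\zz)$ is a sub-Hodge structure of rank $2$, not necessarily saturated, on which the polarization is $d$ times a unimodular form. We say that $\Lambda$ has \emph{degree} $d$. Writing $\Lambda=H^1(E,\zz)$, such a pair is the same as a homomorphism $A\to E$ whose composition with its dual is multiplication by $d$ on $E$. In particular, $\N_d$ is defined over $\qq$. It is a smooth surface, finite and unramified over $\A_2$, and its image is a union of Humbert surfaces.

The curve $E$ defines a map $\N_d\to\A_1$, under which $\UU$ pulls back to $\Lambda_\qq\subset\VV$. Pulling back to $\N_d$, taking the traceless part of the coefficients, and pushing forward defines
\[
z_d\colon H^1(\A_1,\UU^{\otimes N})\longrightarrow H^3(\A_2,\VV^{[N]}).
\]
We also apply $z_d$ to compactly supported classes, by forgetting supports.

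\begin{theorem}\label{thm:genus2}
Let $N$ be even and set $w=N+4$. Then the sum of the maps $z_d$, followed by restriction to $\M_2$, is an injection
\[
\bigoplus_{d=2}^{s_w}P_N\hookrightarrow H^3(\M_2,\VV^{[N]}).
\]
\end{theorem}

We prove this in Section \ref{sec:genus2}. The rest of the present section shows that it implies Theorem \ref{thm:main}.

\subsection{A projection}
Let $\cC\to\M_2$ be the universal curve. For a finite set $I$, let $\cC^I$ be its fiber power, so that $\M_{2,I}\subset\cC^I$ is the complement of the diagonals $\Delta_{ij}$. Let $K_i$ be the relative canonical class of the $i$th factor, which restricts to $\psi_i$ on $\M_{2,I}$. Let $\sigma_i$ be the hyperelliptic involution of the $i$th factor.

Fix a subset $S\subset I$ of size $N$. The subspace of $H^k(\cC^S)$ on which every $\sigma_i$ acts by $-1$ is $H^{k-N}(\M_2,\VV^{\otimes N})$. We call it the \emph{anti-invariant part}. Define
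\[
\Pi\colon H^k(\cC^I)\longrightarrow H^{k-N}(\M_2,\VV^{[N]})
\]
by multiplying by $\prod_{i\notin S}(K_i/2)$, pushing forward to $\cC^S$, projecting to the anti-invariant part, and taking the traceless part.

\begin{lemma}\label{lem:Pi}
The map $\Pi$ vanishes on the ideal generated by the classes $K_i$ and $\Delta_{ij}$.
\end{lemma}

\begin{proof}
The stack $\M_2$ is rationally acyclic and $H^*(\M_2,\VV)=0$, so $H^*(\cC)=\qq[K]/(K^2)$. In particular, the Weierstrass divisor has class $3K$. Every multiple of $K_i$ is therefore pushed forward from the fixed locus of $\sigma_i$, and so is $\sigma_i$-invariant. This shows that $\Pi$ kills multiples of $K_i$ for $i\in S$. For $i\notin S$, it kills them because $K_i^2=0$.

If $j\notin S$, the identity $K_j\Delta_{ij}=K_i\Delta_{ij}$ shows in the same two ways that $\Pi$ kills multiples of $\Delta_{ij}$.

Now suppose that $i,j\in S$. After pushing forward, we have a class $\Delta_{ij}\beta$ on $\cC^S$, and we may assume that $\beta$ is pulled back from $\cC^{S\smallsetminus j}$. The $\sigma_j$-anti-invariant part of this class is $\eta\beta$, where $\eta=\frac12(\Delta_{ij}-\sigma_j\Delta_{ij})$. The class $\eta$ is also anti-invariant under $\sigma_i$, so it lies in $H^0(\M_2,\VV^{\otimes2})$ and is a multiple of the symplectic form. Only the $\sigma_i$-invariant part of $\beta$ contributes to $\Pi$. This part is $\beta_0+K_i\beta_1$, with $\beta_0$ and $\beta_1$ pulled back from $\cC^{S\smallsetminus\{i,j\}}$. We have already dealt with multiples of $K_i$, and the traceless part of $\eta\beta_0$ is zero.
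\end{proof}

\subsection{Pullback formula}
Let $g,m,n,w$ be as in Theorem \ref{thm:main}. Put $J=\{q_1,q_1',\ldots,q_{g-2},q_{g-2}'\}$ and
\[
I=\{1,\ldots,n\}\sqcup J,\qquad S=\{1,\ldots,m\}\sqcup J,\qquad N=|S|=w-4.
\]
Let $\xi\colon\M_{2,I}\to\M'\subset\Mb_{g,n}$ be the map that glues $q_j$ to $q_j'$ for each $j$.

\begin{proposition}\label{prop:pullback}
For $\gamma\in H^1_c(\A_1,\UU^{\otimes m})$, the class $\xi^*\Phi_d(\gamma)$ is the restriction of a pure class $\alpha_d(\gamma)\in H^{w-1}(\cC^I)$ satisfying
\[
\Pi(\alpha_d(\gamma))=\pm(2g-2)^m\,z_d\bigl(\gamma\otimes\epsilon^{\otimes(g-2)}\bigr)\big|_{\M_2}.
\]
\end{proposition}

\begin{proof}
Let $\N_d^\circ$ be the preimage of $\M_2$ in $\N_d$. By the Albanese property of the Jacobian, it is the stack of degree $d$ maps $f\colon\widetilde C\to D$ from a smooth curve of genus $2$ to an unpointed curve of genus one, with $\Lambda=f^*H^1(D,\zz)$. Let $Y=\N_d^\circ\times_{\M_2}\cC^I$, and let $\nu\colon Y\to\cC^I$ be the projection, which is finite. Let $\delta_j\subset Y$ be the divisor where $f(q_j)=f(q_j')$.

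The fiber product $\cH_d\times_{\M'}\M_{2,I}$ is the part of $\delta_1\cap\cdots\cap\delta_{g-2}$ lying over $\M_{2,I}$. Since the maps $f$ are finite, it has pure dimension
\[
2+|I|-(g-2)=\dim\cH_d-(g-2).
\]
This is the expected dimension, and $\cH_d$ is smooth by Lemma \ref{lem:smooth}. The refined pullback $\xi^![\cH_d]$ is therefore the fundamental class of the fiber product, whose class in $Y$ is the restriction of $\prod_j[\delta_j]$. On this locus, \eqref{eq:e} becomes
\[
e_i=\Nm_f\Bigl(\mathcal O_{\widetilde C}\bigl((2g-2)p_i-\textstyle\sum_{q\in J}q\bigr)\otimes\omega_{\widetilde C}^{-1}\Bigr),
\]
and this formula defines a map $e\colon Y\to\E^m$ on all of $Y$. Thus $\xi^*\Phi_d(\gamma)$ is the restriction of
\[
\alpha_d(\gamma)=\nu_*\Bigl(e^*\gamma\cup\prod_j[\delta_j]\Bigr).
\]
This class is pure because $\gamma$ has weights at most $m+1$.

The class $\alpha_d(\gamma)$ is pulled back from $\cC^S$, so to compute $\Pi$ we may assume that $I=S$. Since $\gamma$ vanishes on the fibers of $\E^m\to\A_1$, the class $e^*\gamma\cup\prod_j[\delta_j]$ lies in the first step of the Leray filtration for $Y\to\N_d^\circ$. Its anti-invariant part lies in $H^1(\N_d^\circ,\VV^{\otimes N})$ and can be read off from the first graded piece. It is thus obtained from $\gamma$ by pulling back and multiplying the coefficients fiber by fiber.

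On a fiber $\widetilde C^S$, write $u_{(i)}$ for a class $u\in\Lambda_\qq$ placed in the $i$th factor. Then
\[
e_i^*u=(2g-2)u_{(i)}-\sum_{q\in J}u_{(q)}.
\]
We need the K\"unneth component of degree $1$ in every factor. The class $[\delta_j]$ already has total degree $2$ in the factors $q_j$ and $q_j'$, and its component of bidegree $(1,1)$ is $\pm\epsilon_\Lambda$. Hence each $e_i^*u$ contributes only its first term, and the map on coefficients is
\[
t\longmapsto\pm(2g-2)^m\,t\otimes\epsilon_\Lambda^{\otimes(g-2)},\qquad t\in\Lambda_\qq^{\otimes m}.
\]
Pushing forward and taking the traceless part gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:genus2}]
Suppose that $\Phi=\sum_{d=2}^{s_w}\Phi_d(\gamma_d)$ vanishes on $\M_{g,n}$. By \eqref{eq:pure}, it is pushed forward from the normalization of the boundary. The curves in the image of $\xi$ have no nodes other than the $g-2$ glued ones. The excess intersection formula therefore gives
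\[
\xi^*\Phi=-\sum_{j=1}^{g-2}(\psi_{q_j}+\psi_{q_j'})\beta_j,
\]
where the $\beta_j$ are pulled back from the normalization of the boundary. They are pure, so by \eqref{eq:pure} they extend to pure classes $\widetilde\beta_j$ on $\cC^I$. The pure class
\[
\sum_d\alpha_d(\gamma_d)+\sum_j(K_{q_j}+K_{q_j'})\widetilde\beta_j
\]
vanishes on $\M_{2,I}$. By \eqref{eq:pure} again, it is pushed forward from the diagonals. Each diagonal is a retract of $\cC^I$, so this class lies in the ideal generated by the $\Delta_{ij}$.

Applying Lemma \ref{lem:Pi} and Proposition \ref{prop:pullback}, we find that $\sum_d\pm z_d(\gamma_d\otimes\epsilon^{\otimes(g-2)})$ vanishes on $\M_2$. By Theorem \ref{thm:genus2}, each $\gamma_d\otimes\epsilon^{\otimes(g-2)}$ is zero in $P_N$. Tensoring with $\epsilon^{\otimes(g-2)}$ is a split injection of local systems, so each $\gamma_d$ is zero in $P_m$.
\end{proof}

\section{Proof of Theorem \ref{thm:genus2}}\label{sec:genus2}

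\subsection{Setup and strategy}
Fix $a\geq b\geq0$ with $a+b=N$, and put $r=a-b$ and $k=r+2$, so that $w=k+2b+2$. By Schur--Weyl duality, there is a primitive idempotent $c\in\qq[\mathbb S_N]$ of type $(a,b)$ such that
\[
c\,\UU^{\otimes N}=\Sym^r\UU\otimes\epsilon^{\otimes b}.
\]
Then $\WW=c\,\VV^{[N]}$ is the irreducible symplectic local system of highest weight $(a,b)$ \cite[\S17.3]{FH}. For $v\in\Sym^r\Lambda_\qq$, let $t_\Lambda(v)\in\WW$ be the traceless part of $v\otimes\epsilon_\Lambda^{\otimes b}$.

The maps $z_d$ are $\mathbb S_N$-equivariant, so they restrict to maps
\[
z_d\colon H^1(\A_1,\Sym^r\UU)\longrightarrow H^3(\A_2,\WW).
\]
The kernel in Theorem \ref{thm:genus2} is a representation of $\mathbb S_N$. It thus suffices, for each $(a,b)$, to prove injectivity with $P_N$ replaced by $cP_N=\sS_k$. We may assume that $s_k>0$, and in particular that $r>0$.

From now on we use complex coefficients. Let $T_d$ be the operator on $H^1_c(\A_1,\Sym^r\UU)$ given by summing over the sublattices of index $d$ in $H^1(E,\zz)$, with coefficients transported by the inclusion. This is the classical Hecke operator. Fix a normalized cuspidal eigenform $\phi=\sum a_\phi(d)q^d$ of weight $k$, and a nonzero class $\gamma\in H^1_c(\A_1,\Sym^r\UU)$ with $T_d\gamma=a_\phi(d)\gamma$ for all $d$. The space of such eigenclasses maps isomorphically to the $\phi$-eigenspace of $\sS_k$.

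The strategy is to pair the classes $z_d(\gamma)$ with a single test class built from the locus of products of elliptic curves. The generating series of these numbers is a quasimodular form, and Hecke operators extract every cusp form of weight $w$ from it.

We recall some facts from \cite[\S5]{Zag}. Let $M_w$ and $QM_w$ be the spaces of level one modular and quasimodular forms of weight $w$, and set
\[
\theta=q\frac{d}{dq},\qquad G=-\frac1{24}+\sum_{d\geq1}\sigma(d)q^d\in QM_2,
\]
where $\sigma(d)$ is the sum of the divisors of $d$. For $w\geq4$, we have $QM_w=M_w\oplus\theta\,QM_{w-2}$. Hence $QM_w$ has a basis consisting of the series $\theta^jh$, where $h$ has weight $w-2j>0$ and is either $G$ or a normalized eigenform. Each basis element is an eigenvector for the operators
\begin{equation}\label{eq:Tp}
\sum c_dq^d\longmapsto\sum\bigl(c_{pd}+p^{w-1}c_{d/p}\bigr)q^d,\qquad p\text{ prime}.
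\end{equation}
Its eigenvalues determine its nonconstant coefficients, so distinct basis elements have distinct systems of eigenvalues. Here and below, terms indexed by $d/p$ are zero unless $p$ divides $d$.

\subsection{Independence of the classes}
The next proposition is the main result of this section. It relies on Lemmas \ref{lem:hecke}, \ref{lem:series} and \ref{lem:rankin}, which are proved afterwards.

\begin{proposition}\label{prop:indep}
The classes $z_1(\gamma),\ldots,z_{s_w}(\gamma)$ are linearly independent in $H^3(\A_2,\WW)$.
\end{proposition}

\begin{proof}
Let $\mathcal F$ be the space of series $\sum_{d\geq1}\ell(z_d(\gamma))q^d$, where $\ell$ ranges over the linear functionals on $H^3(\A_2,\WW)$. By Lemma \ref{lem:hecke}, it is stable under the operators \eqref{eq:Tp}. By Lemma \ref{lem:series}, it contains a quasimodular form congruent to $G\,\theta^b\phi$ modulo $\theta\,QM_{w-2}$. Expand this form in the basis above. By Lemma \ref{lem:rankin}, every cuspidal eigenform of weight $w$ has a nonzero coefficient. Since the systems of eigenvalues are distinct, $\mathcal F$ contains all cusp forms of weight $w$.

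There are cusp forms of weight $w$ with leading terms $q,q^2,\ldots,q^{s_w}$. So there is no linear relation among the first $s_w$ coefficients that holds for all series in $\mathcal F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:genus2}]
The maps $z_d$ are algebraic over $\qq$, so they are Galois equivariant on \'etale cohomology. Over an algebraically closed coefficient field, the Hecke eigenspaces in $\sS_k$ are irreducible and pairwise nonisomorphic Galois representations \cite{Del71,Rib}. A nonzero subrepresentation of $\sS_k^{\oplus s_w}$ therefore contains a nonzero vector of the form $(c_1\gamma,\ldots,c_{s_w}\gamma)$, with $\gamma$ an eigenclass and the $c_d$ scalars. By Proposition \ref{prop:indep}, the map
\begin{equation}\label{eq:A2}
\bigoplus_{d=1}^{s_w}z_d\colon\ \sS_k^{\oplus s_w}\longrightarrow H^3(\A_2,\WW)
\end{equation}
is injective.

The stack $\N_1=\A_1\times\A_1$ is an \'etale double cover of the smooth divisor $\A_2\smallsetminus\M_2$. So the kernel of restriction to $\M_2$ is the Gysin image of $H^1(\A_1\times\A_1,\WW)$. Write $H^1(A)=U_1\oplus U_2$ on this locus. By the K\"unneth formula and the symmetry between the factors, it is enough to consider coefficients invariant under $\SL(U_2)$. An $\SL(U_2)$-invariant tensor is a combination of products of vectors in $U_1$ and copies of $\epsilon_{U_2}$. Modulo the symplectic form $\epsilon_{U_1}+\epsilon_{U_2}$, it lies in $U_1^{\otimes N}$. The invariants in $\WW$ are thus $t_{U_1}(\Sym^rU_1)$, and the kernel of restriction to $\M_2$ is $z_1(H^1(\A_1,\Sym^r\UU))$.

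Finally, $H^1(\A_1,\Sym^r\UU)$ is the sum of $\sS_k$ and an Eisenstein line of higher weight. Hence this kernel meets the image of \eqref{eq:A2} exactly in $z_1(\sS_k)$. The summands with $d\geq2$ therefore inject into $H^3(\M_2,\WW)$.
\end{proof}

\subsection{The Hecke relation}
Let $V=H^1(A,\zz)$ and let $p$ be a prime. Consider the lattices $pV\subset V'\subset V$ for which $V'/pV$ is Lagrangian. After the form is divided by $p$, each of them defines a principally polarized abelian surface. Summing over these lattices, and identifying coefficients through $V'_\qq=V_\qq$, defines an operator $\mathsf T(p)$ on $H^3(\A_2,\WW)$.

\begin{lemma}\label{lem:hecke}
We have $\bigl(\mathsf T(p)-p^{b+1}a_\phi(p)\bigr)z_d(\gamma)=z_{pd}(\gamma)+p^{w-1}z_{d/p}(\gamma)$.
\end{lemma}

\begin{proof}
Let $\Lambda\subset V$ have degree $pd$. Its image in $V/pV$ is isotropic, of some dimension $i\in\{0,1,2\}$. This dimension is locally constant on $\N_{pd}$, which gives a decomposition $z_{pd}(\gamma)=y_2+y_1+y_0$.

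The class $\mathsf T(p)z_d(\gamma)$ counts $\Lambda$ once for each Lagrangian containing its image. Thus
\[
\mathsf T(p)z_d(\gamma)=y_2+(p+1)y_1+(p+1)(p^2+1)y_0.
\]
The lattices $\Lambda'\subset V$ containing $\Lambda$ with index $p$ correspond to the lines in the kernel of $\Lambda/p\Lambda\to V/pV$. They have degree $d$ and satisfy $t_\Lambda=p^bt_{\Lambda'}$. Thus
\[
p^bz_d(T_p\gamma)=y_1+(p+1)y_0.
\]
If $i=0$, then $\Lambda$ is $p$ times a lattice of degree $d/p$, so $y_0=p^Nz_{d/p}(\gamma)$. The lemma now follows from the identities $(p+1)(p^2+1)=1+p(p+1)+p^3$ and $N+3=w-1$.
\end{proof}

\subsection{Intersection with the product locus}
We give $\WW$ the pairing induced by the symplectic form on tensors. The next lemma computes it along the intersection of two Humbert surfaces.

\begin{lemma}\label{lem:Q}
There is a homogeneous polynomial $Q$ of degree $b$ in two variables, with $Q(0,1)=2^b$, that has the following property. If $\Lambda\subset U_1\oplus U_2$ and the projections $\iota_i\colon\Lambda\to U_i$ have determinants $d_i$, then for $v\in\Sym^r\Lambda$ and $v'\in\Sym^rU_1$ we have
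\[
\langle t_\Lambda(v),t_{U_1}(v')\rangle=Q(d_1+d_2,d_1)\,\langle\iota_1v,v'\rangle.
\]
\end{lemma}

\begin{proof}
The left side makes sense for arbitrary complex $2\times2$ matrices $\iota_1,\iota_2$, and is a homogeneous polynomial of degree $N$ in their entries. It is $\SL(U_2)$-invariant, so it depends on $\iota_2$ only through $d_2$. It is also equivariant for $\SL(\Lambda)\times\SL(U_1)$. By Cauchy's formula, every equivariant polynomial map from $\Hom(\Lambda,U_1)$ to $\Hom(\Sym^r\Lambda,\Sym^rU_1)$ is a polynomial in $d_1$ times $\Sym^r\iota_1$. This gives $Q$, of degree $(N-r)/2=b$.

If $d_1+d_2=0$, the image of $(\iota_1,\iota_2)$ is isotropic, so the image of $v\otimes\epsilon_\Lambda^{\otimes b}$ is already traceless. We may then pair it directly with $v'\otimes\epsilon_{U_1}^{\otimes b}$. The result is $(2d_1)^b\langle\iota_1v,v'\rangle$.
\end{proof}

\begin{lemma}\label{lem:series}
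There is a linear functional $\ell$ on $H^3(\A_2,\WW)$ such that
\[
\sum_{d\geq1}\ell(z_d(\gamma))\,q^d\in 2^b\,G\,\theta^b\phi+\theta\,QM_{w-2}.
\]
\end{lemma}

\begin{proof}
We work on Mumford's partial compactification $\A'=\A_2\cup B$ by rank one degenerations \cite{Mum}, with inclusions $j\colon\A_2\to\A'$ and $i\colon B\to\A'$. Write the period matrix as $\left(\begin{smallmatrix}\tau&\zeta\\\zeta&\tau'\end{smallmatrix}\right)$, relative to a decomposition of lattices $V=U_1\oplus U_2$. Local coordinates along $B$ are $\tau$, $\zeta$ and $e^{2\pi\sqrt{-1}\tau'}$, and $B$ is the zero locus of the last one.

Let $x\in U_2$ be the vanishing cycle. The stabilizer of $\zz x$ is $\{\pm1\}\times(\SL_2(\zz)\ltimes\mathsf H)$, where $\mathsf H$ is an integral Heisenberg group whose center is generated by the monodromy around $B$. The factor $\{\pm1\}$ acts trivially on the coordinates and on $\WW$. Up to this factor, $B\to\A_1$ is the universal elliptic curve.

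Let $\N_d'\supset\N_d$ be the partial compactification in which the elliptic curve complementary to $E$ may degenerate, while $E$ stays smooth. It is proper over $\A_1$. Near a boundary point of $\N_d'$, the lattice $\Lambda$ is fixed by the monodromy, so it lies in $x^\perp$. Hence
\begin{equation}\label{eq:cusp}
\Lambda=\{u+\mu(u)x: u\in\Lambda_0\},\qquad [U_1:\Lambda_0]=d,\qquad\mu\in\Hom(\Lambda_0,\zz).
\end{equation}
This lattice is the translate of $\Lambda_0$ by an element of the rational Heisenberg group. The corresponding branch of $\N_d'$ is therefore given by $\zeta=\alpha\tau+\beta$, for some $\alpha,\beta\in\qq$. In particular, $\N_d'\to\A'$ is unramified and transverse to $B$, and $t_\Lambda$ takes values in $j_*\WW$. So $z_d(\gamma)$ is the restriction of a Gysin pushforward
\[
\bar z_d(\gamma)\in H^3_c(\A',j_*\WW).
\]

\emph{Step 1: restriction to $B$.} The stack $\A_1$ has rational cohomological dimension one. Hence $H^3(B,i^*j_*\WW)=H^1(\A_1,\WW')$, where $\WW'$ is the local system of $\mathsf H$-coinvariants of $i^*j_*\WW$. Under this identification, $\bar z_d(\gamma)|_B$ is obtained by summing over the $\mathsf H$-orbits of the lattices \eqref{eq:cusp}, with coefficients transported by $t_\Lambda$. For each $\Lambda_0$ there are $d$ orbits, indexed by $\Hom(\Lambda_0,\zz)/\Hom(U_1,\zz)$. By Zariski density, the rational Heisenberg group acts trivially on $\WW'$. Thus $t_\Lambda$ and $t_{\Lambda_0}=d^bt_{U_1}$ agree in $\WW'$, and
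\begin{equation}\label{eq:bdry}
\bar z_d(\gamma)|_B=d^{b+1}\,\bar z_1(T_d\gamma)|_B=d^{b+1}a_\phi(d)\,\bar z_1(\gamma)|_B\quad\text{in }H^3(B,i^*j_*\WW).
\end{equation}

\emph{Step 2: the test class.} Choose $\gamma'\in H^1_c(\A_1,\Sym^r\UU)$ with $\int_{\A_1}\langle\gamma,\gamma'\rangle=1$. We claim that $\bar z_1(\gamma')$ maps to zero in $H^3_c(B,i^*Rj_*\WW)$.

The higher direct images of $i^*Rj_*\WW$ on $\A_1$ are the local systems $H^q(\mathsf H,\WW)$. These are Lie algebra cohomology groups, and by Kostant's theorem \cite{Kos} they are
\[
\Sym^b\UU,\quad\Sym^{a+1}\UU,\quad\Sym^{a+1}\UU,\quad\Sym^b\UU\qquad\text{for }q=0,1,2,3.
\]
Since $H^0_c(\A_1,-)=0$ on local systems and $H^2_c(\A_1,\Sym^{a+1}\UU)=0$, we obtain
\[
H^3_c(B,i^*Rj_*\WW)=H^1_c(\A_1,H^2(\mathsf H,\WW)).
\]
The image of $\bar z_1(\gamma')$ in this group is the image of $\gamma'$ under a morphism of local systems $\Sym^r\UU\to\Sym^{a+1}\UU$. This morphism is zero because $r\leq a$, which proves the claim.

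By the claim, there is a class $y\in H^3_c(\A_2,\WW)$ with the same image as $\bar z_1(\gamma')$ in $H^3_c(\A',Rj_*\WW)$. The difference $y-\bar z_1(\gamma')$ in $H^3_c(\A',j_*\WW)$ then comes from $H^3_c(B,i^!j_*\WW)$. Its pairing with $\bar z_d(\gamma)$ therefore depends only on $\bar z_d(\gamma)|_B$. Let $\ell$ be the pairing with $y$. By \eqref{eq:bdry}, there is a constant $\kappa$, independent of $d$, such that
\begin{equation}\label{eq:ell}
\ell(z_d(\gamma))=\int_{\A'}\langle\bar z_d(\gamma),\bar z_1(\gamma')\rangle+\kappa\,d^{b+1}a_\phi(d).
\end{equation}

\emph{Step 3: the intersection number.} We compute the integral on $\N_d'\times_{\A'}\N_1'$, where $\N_1'=\A_1\times\Mb_{1,1}$. A branch $\zeta=\alpha\tau+\beta$ is either equal to the branch $\zeta=0$ or disjoint from it, so no component of this fiber product lies entirely over $B$. An interior point consists of two elliptic curves and a lattice $\Lambda\subset U_1\oplus U_2$ of degree $d$. The projections $\iota_i$ are morphisms of Hodge structures. Their determinants satisfy $d_i\geq0$ and $d_1+d_2=d$, and $d_i=0$ only if $\iota_i=0$. We treat three cases, using Lemma \ref{lem:Q} in each.

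\begin{enumerate}
\item Suppose that $d_1=0$. Then $\iota_1=0$, and the pairing of coefficients vanishes since $r>0$. There is no contribution.

\item Suppose that $d_1,d_2>0$. The two branches are distinct totally geodesic complex hypersurfaces in Siegel space, so they meet transversely. These components parametrize a sublattice $\Lambda\subset U_1$ of index $d_1$, together with one of the $\sigma(d_2)$ lattices $U_2$ containing $\Lambda$ with index $d_2$. They contribute
\[
\sigma(d_2)\,Q(d,d_1)\int_{\A_1}\langle T_{d_1}\gamma,\gamma'\rangle=\sigma(d_2)\,Q(d,d_1)\,a_\phi(d_1).
\]

\item Suppose that $d_2=0$. These components form the finite \'etale cover of $\N_1'$ given by the sublattices $\Lambda\subset U_1$ of index $d$. The excess bundle is the normal bundle of $\zeta=0$. It is dual to the tensor product of the two Hodge line bundles, so it has degree $-1/24$ on the factor $\Mb_{1,1}$. The contribution is $-\frac1{24}Q(d,d)\,a_\phi(d)$.
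\end{enumerate}

Write $Q(d,d_1)=\sum_{\nu=0}^bQ_\nu\,d^\nu d_1^{b-\nu}$, so that $Q_0=2^b$. The factor $-1/24$ in case (3) is the constant term of $G$. Substituting into \eqref{eq:ell}, we find
\[
\sum_{d\geq1}\ell(z_d(\gamma))\,q^d=\sum_{\nu=0}^bQ_\nu\,\theta^\nu\bigl(G\,\theta^{b-\nu}\phi\bigr)+\kappa\,\theta^{b+1}\phi.
\]
Every term other than the one with $\nu=0$ lies in $\theta\,QM_{w-2}$.
\end{proof}

\subsection{Nonvanishing}
The last lemma is an application of Rankin's method, as in \cite{Shi}.

\begin{lemma}\label{lem:rankin}
Write $G\,\theta^b\phi=F_0+\theta F_1$ with $F_0\in M_w$ and $F_1\in QM_{w-2}$. Then the Petersson product $(F_0,h)$ is nonzero for every normalized cuspidal eigenform $h$ of weight $w$.
\end{lemma}

\begin{proof}
Let $y=\operatorname{Im}\tau$. Replacing $G$ by $G^*=G+1/(8\pi y)$ identifies quasimodular forms with almost holomorphic modular forms. Under this identification, $\theta$ becomes the Maass--Shimura operator $\partial$, whose image is orthogonal to holomorphic cusp forms. Hence $(F_0,h)=(G^*\partial^b\phi,h)$.

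The function $-24G^*$ is the value at $s=0$ of the weight $2$ Eisenstein series $E(\tau,s)$ obtained by averaging $y^s$. In weight $k$ we have
\[
\partial^bq^d=\sum_{\nu=0}^b\binom b\nu\frac{\Gamma(k+b)}{\Gamma(k+b-\nu)}(-4\pi y)^{-\nu}d^{b-\nu}q^d.
\]
For $\operatorname{Re}s$ large, unfolding and the Chu--Vandermonde identity give
\[
\bigl(E(\cdot,s)\,\partial^b\phi,h\bigr)=\frac{\Gamma(s+w-b-1)}{(4\pi)^{s+w-1}}\cdot\frac{\Gamma(s+b+2)}{\Gamma(s+2)}\cdot\sum_{d\geq1}\frac{a_\phi(d)a_h(d)}{d^{\,s+w-b-1}}.
\]
Since $w-b-1=(w+k)/2$, the Dirichlet series equals $L(s+1,\phi\times h)/\zeta(2s+2)$, where $\zeta$ is the Riemann zeta function and the Rankin--Selberg $L$-function is normalized to have center $1/2$. The forms $\phi$ and $h$ have different weights, so this $L$-function is entire. It is nonzero at $1$ by \cite[Theorem 5.2]{Sha}. Continuing to $s=0$ proves the lemma.
\end{proof}

\begin{remark}
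By \cite[Theorem 2.1]{Pet}, the endoscopic part of $H^3(\A_2,\WW)$ consists of $s_w$ copies of $\sL^{b+1}\sS_k$. This matches \eqref{eq:A2}, so for $g=2$ the number $s_w-1$ in Theorem \ref{thm:main} is the full endoscopic multiplicity that survives on $\M_2$.
\end{remark}

\section{Dimension counts and proof of Theorem \ref{thm:ste}}\label{sec:counts}

For even $w$, we have $s_w\geq2$ exactly when $w=24$ or $w\geq28$. In these cases, Theorem \ref{thm:main} shows that the bielliptic correspondence $\Phi_2$ is already injective after restriction to $\M_{g,n}$. For $w=24$, the decomposition \eqref{eq:Pm} gives the following lower bounds for the multiplicity of $\sL^6\sS_{12}$ in $W_{23}H^{23}(\M_{g,n})$.
\[
\begin{array}{c|cccccc}
(g,n)&(2,20)&(3,18)&(4,16)&(5,14)&(6,12)&(7,10)\\\hline
\text{lower bound}&10659&2244&440&77&11&1
\end{array}
\]

\begin{proof}[Proof of Theorem \ref{thm:ste}]
Take $m=24-2g$ if $g\leq7$, take $m=12$ if $g=8$, and take $m=10$ if $g\geq9$. Then $10\leq m\leq n$ and $s_{2g+m}\geq2$. By \eqref{eq:Pm}, the structure $\sL^{g-1}P_m$ contains $\sL^{g+m/2-6}\sS_{12}$, which is $\sL^6\sS_{12}$ when $g\leq7$. By Theorem \ref{thm:main}, the map $\Phi_2$ embeds it in $H^{2g+m-1}(\Mb_{g,n})$, and the image restricts injectively to $\M_{g,n}$.

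For the last assertion, let $T^*(\Mb_{g',n'})$ be the whole cohomology ring when $g'\neq g$. When $g'=g$, let it consist of the classes whose odd degree part vanishes on $\M_{g,n'}$. These subrings contain the tautological classes and are stable under permutations and forgetful pullbacks. They are stable under gluing pushforwards, because such pushforwards vanish on the locus of smooth curves. So $T^*$ is an STE. It contains all classes of even degree and all classes in genus different from $g$, and hence it contains $S^*_\omega$. By construction, it meets our copy of a Tate twist of $\sS_{12}$ only in zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ckgp}]
If a smooth Deligne--Mumford stack has the CKgP, then its pure cohomology is spanned by algebraic cycle classes \cite[Lemma 4.3]{CLP24}. Theorem \ref{thm:ste} provides nonzero pure classes of odd degree on $\M_{g,n}$.
\end{proof}

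\end{document}
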